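\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Lie}{\mathcal{L}}

\title{A short proof of the Conti--Salamon embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conti and Salamon proved that a real analytic $5$-manifold with a real analytic
hypo structure (equivalently, a generalized Killing spinor) is a hypersurface in
a Calabi--Yau threefold. We prove this using only linear algebra, Cartan's
formula and one application of the Cauchy--Kovalevskaya theorem. The point is
that the algebraic constraints on the defining forms are transported by the
complex vector field $\partial_t-i\xi$, where $\xi$ spans the kernel of the
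$2$-form. No compactness is needed, and the proof works in every odd dimension.
\end{abstract}

\section{Introduction}

An \emph{$\SU(2)$-structure} on a $5$-manifold $M$ is a triple
$(\alpha,\omega,\Phi)$, consisting of a real $1$-form, a real $2$-form and a
complex $2$-form, such that each $T_x^*M\otimes\C$ has a basis
$\alpha,\theta^1,\theta^2,\bar\theta^1,\bar\theta^2$ with
\begin{equation}\label{model}
\omega=\tfrac i2\bigl(\theta^1\wedge\bar\theta^1+\theta^2\wedge\bar\theta^2\bigr),
\qquad \Phi=\theta^1\wedge\theta^2 .
\end{equation}
In the notation of \cite{CS}, $\alpha=e^5$, $\theta^1=e^1+ie^2$,
$\theta^2=e^3+ie^4$, $\omega=\omega_1$ and $\Phi=\omega_2+i\omega_3$. The
structure is \emph{hypo} if $d\omega=0$ and $d(\alpha\wedge\Phi)=0$.

Similarly, an \emph{$\SU(3)$-structure} on a $6$-manifold is a pair of forms
given at each point by
\[
\Omega=\tfrac i2\textstyle\sum_{j=0}^2\theta^j\wedge\bar\theta^j,\qquad
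\Psi=\theta^0\wedge\theta^1\wedge\theta^2,
\]
where the $\theta^j$ and their conjugates form a basis. Its metric is
$\sum|\theta^j|^2$. It is \emph{Calabi--Yau}, or integrable, if $\Omega$ and
$\Psi$ are closed. A hypersurface with unit normal $V$ then inherits a hypo
structure, namely the pullback of $(-\iota_V\Omega,\ \Omega,\ -i\,\iota_V\Psi)$.
Here $\iota$ denotes contraction. The main theorem of \cite{CS} is the converse.

\begin{theorem}[Conti--Salamon]
Let $(\alpha_0,\omega_0,\Phi_0)$ be a real analytic hypo structure on a real
analytic $5$-manifold $M$. Then some neighbourhood $N$ of $M=M\times\{0\}$ in
$M\times\R$ carries a Calabi--Yau structure that induces
$(\alpha_0,\omega_0,\Phi_0)$ on $M$.
\end{theorem}

Such an embedding is automatically isometric, and its Weingarten tensor is the
intrinsic torsion of the hypo structure; we recall why in
Section~\ref{complements}. Analyticity cannot be dropped
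\cite[Section~4]{CS}; see also \cite{Br2,AMM}.

\paragraph{Earlier proofs.} I know of three approaches.
\begin{enumerate}
\item Conti and Salamon \cite{CS} apply the Cartan--K\"ahler theorem to an
exterior differential system on the frame bundle. They need Bryant's theorem
that this system is involutive \cite{Br1}, and a computation of polar spaces
involving $22$ independent equations. Conti \cite{Co1} made this method general,
and Conti and Fino \cite{CF} used it to obtain the theorem in all odd dimensions.
\item Stock \cite{St} treats compact $M$. He lifts the structure to a
cocalibrated $\mathrm G_2$-structure on $M\times T^2$ and solves a flow of gauge
transformations, driven by the intrinsic torsion, by Cauchy--Kovalevskaya. He
then uses a conservation law for analytic curves in Fr\'echet spaces to show that
the compatibility conditions persist, so that the solution descends to $M$.
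\item Ammann, Moroianu and Moroianu \cite{AMM} prove the more general result that
analytic generalized Killing spinors extend to parallel spinors in any dimension.
They derive the Einstein constraint equations and obtain a Ricci-flat metric from
Koiso's solution of the Einstein Cauchy problem \cite{Ko}. They then prove that
the extended spinor is parallel by a further Cauchy problem, derived from the
second Bianchi identity.
\end{enumerate}

\paragraph{What is new.} The theorem is not new; the contribution is the proof.
We treat the hypo evolution equations of \cite{CS} as a determined system for an
\emph{unconstrained} real $2$-form $\omega$ and complex $3$-form $\psi$. The
difficulty is to show that the solution continues to define an $\SU(2)$-structure.
We show that $D=\partial_t-i\Lie_\xi$ annihilates, in turn, $\psi$, the
Pl\"ucker tensor of $\psi$, and $\omega\wedge\psi$. This settles the matter in a
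few lines (Step~3). To my knowledge this argument has not appeared before. The
proof uses no exterior differential systems, connections, curvature, spinors or
torsion decompositions, and no result from the papers above.

Solving first and propagating the constraints afterwards is a classical strategy,
used also in \cite{Ko,St,AMM}. The algebra in Step~1 is a Hermitian variant of
formulas of Conti \cite[Section~1]{Co2}, which follow ideas of Hitchin \cite{Hi}.
Conti extends the evolution equations to a Hamiltonian system for four real
forms. He notes, citing his thesis, that it preserves the $\SU(2)$ conditions
infinitesimally, but that their validity for all $t$ is not automatic, and he
takes existence from \cite{CS}; see \cite[Sections~2--3]{Co2}. The operator $D$
is suggested by the classical extension of analytic CR functions: in the
resulting threefold, $\partial_t-i\xi$ has type $(0,1)$.

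\section{Proof of the theorem}\label{proof}

We use the Cauchy--Kovalevskaya theorem in the following form
\cite[Chapter~III, Theorem~2.1]{BCGGG}. \emph{If $u_0$ is a real analytic
vector-valued function near $x_0$, and $F$ is real analytic near
$(x_0,u_0(x_0),\partial_xu_0(x_0))$, then the system
$\partial_tu=F(x,u,\partial_xu)$, $u(x,0)=u_0(x)$, has a real analytic solution
near $(x_0,0)$.}

\subsection*{Step 1. Recovering $\alpha$ and $\Phi$ from $\omega$ and $\psi$}

Put $\psi_0=\alpha_0\wedge\Phi_0$, and fix the volume form
$\nu=\alpha_0\wedge\omega_0^2$. Given \emph{any} real $2$-form $\omega$ and
complex $3$-form $\psi$ at a point of $M$, define a vector $v$ and a covector $a$
by
\[
\iota_v\nu=\omega^2,\qquad (\iota_X\psi)\wedge\bar\psi=2a(X)\,\nu .
\]
The covector $a$ is real, because contracting the $6$-form $\psi\wedge\bar\psi=0$
with $X$ gives $(\iota_X\psi)\wedge\bar\psi=(\iota_X\bar\psi)\wedge\psi$. On the
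open set of pairs $(\omega,\psi)$ with $a(v)>0$, put $f=\sqrt{a(v)}$ and
\[
\xi=v/f,\qquad \alpha=a/f,\qquad \mu=f\nu,\qquad \Phi=\iota_\xi\psi .
\]
These are real analytic functions of $(\omega,\psi)$ and the base point, and
\begin{equation}\label{identities}
\alpha(\xi)=1,\qquad \iota_\xi\mu=\omega^2,\qquad
(\iota_X\psi)\wedge\bar\psi=2\alpha(X)\,\mu,\qquad \iota_\xi\omega=0 .
\end{equation}
The first three identities hold by definition, and the third extends linearly to
complex $X$. For the fourth, note that $\ker\omega\neq0$ because the dimension is
odd, while $\ker\omega\subset\ker\omega^2=\R\xi$.

By \eqref{model} we have $\Phi_0\wedge\bar\Phi_0=2\omega_0^2$. So for the pair
$(\omega_0,\psi_0)$ we find $a=\alpha_0$, while $v$ is the vector with
$\alpha_0(v)=1$ and $\theta^1(v)=\theta^2(v)=0$. Thus $a(v)=1$, and the
construction returns $\alpha_0$ and $\Phi_0$.

\subsection*{Step 2. Solving the evolution equations}

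From now on tensors on $M$ depend on a parameter $t$. The exterior derivative $d$
and the Lie derivative $\Lie$ are taken on $M$ at fixed $t$. With $\alpha$ and
$\Phi$ defined by Step~1, consider the system
\begin{equation}\label{flow}
\partial_t\omega=-d\alpha,\qquad \partial_t\psi=i\,d\Phi,\qquad
(\omega,\psi)|_{t=0}=(\omega_0,\psi_0).
\end{equation}
In a chart this has the form $\partial_tu=F(x,u,\partial_xu)$, where $u$ lists
the components of $\omega$, $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$,
and $F$ is analytic. So there are analytic solutions on sets
$U\times(-\varepsilon_U,\varepsilon_U)$, where the open sets $U$ cover $M$. The
equations determine all $t$-derivatives at $t=0$, so these solutions agree on
overlaps. They define a solution on the union $N$ of these sets. Note that $N$
meets each line $\{x\}\times\R$ in an interval containing $0$.

The right-hand sides in \eqref{flow} are exact, and the hypo condition says that
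the initial data are closed. Hence
\[
d\omega=0,\qquad d\psi=0\qquad\text{throughout }N .
\]

\subsection*{Step 3. Transporting the constraints}

The operator $D=\partial_t-i\Lie_\xi$ acts on complex tensors. It obeys the
Leibniz rule and commutes with permutations of arguments. Since $\omega$ and
$\psi$ are closed, Cartan's formula gives $\Lie_\xi\psi=d\Phi$ and
$\Lie_\xi\omega=d\iota_\xi\omega=0$. So \eqref{flow} becomes
\begin{equation}\label{transport}
D\psi=0,\qquad D\omega=-d\alpha .
\end{equation}

\begin{lemma}
If $T$ is analytic on $N$, $DT=0$ and $T|_{t=0}=0$, then $T=0$.
\end{lemma}

\begin{proof}
The operator $\Lie_\xi$ is linear and involves no $t$-derivatives. So if $T$ is
divisible by $t^k$, with $k\ge1$, then so is $\partial_tT=i\Lie_\xi T$, and
therefore $T$ is divisible by $t^{k+1}$. Thus $T$ vanishes to infinite order at
$t=0$. Being analytic, it vanishes on each interval $N\cap(\{x\}\times\R)$.
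\end{proof}

We apply the lemma twice. First consider the Pl\"ucker tensor
\[
P(X,Y)=\psi(X,Y,\cdot\,)\wedge\psi .
\]
Up to a constant, this is $\psi\otimes\psi$ antisymmetrized in its last four
arguments, so $DP=0$. Also $P|_{t=0}=0$, since $\psi_0$ is a product of
covectors. Hence $P=0$.

It follows, by the usual argument, that $\psi$ is a product of covectors at each
point. Indeed, $\psi\ne0$ by \eqref{identities}, so we can choose complex vectors
with $\psi(X_0,X_1,X_2)=1$. The covectors $\theta^0=\psi(\cdot\,,X_1,X_2)$,
$\theta^1=\psi(X_0,\cdot\,,X_2)$ and $\theta^2=\psi(X_0,X_1,\cdot\,)$ satisfy
$\theta^j(X_k)=\delta^j_k$ and $\theta^j\wedge\psi=0$. Therefore
$\psi=\theta^0\wedge\theta^1\wedge\theta^2$.

By \eqref{identities}, $\alpha$ vanishes on every complex vector $X$ with
$\iota_X\psi=0$. So $\alpha$ lies in the span of the $\theta^j$, and after a
change of basis of this span we may assume $\theta^0=\alpha$. Subtracting
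multiples of $\alpha$ from $\theta^1$ and $\theta^2$, we may also assume
$\theta^1(\xi)=\theta^2(\xi)=0$. Then
\begin{equation}\label{factor}
\psi=\alpha\wedge\Phi,\qquad \Phi=\theta^1\wedge\theta^2 .
\end{equation}

In particular $\alpha\wedge\psi=0$. By \eqref{transport} and $d\psi=0$,
\[
D(\omega\wedge\psi)=-d\alpha\wedge\psi=-d(\alpha\wedge\psi)=0 .
\]
Since $\omega_0\wedge\psi_0=0$, a second application of the lemma gives
$\omega\wedge\psi=0$.

\subsection*{Step 4. The Calabi--Yau structure}

Contracting $\omega\wedge\psi=0$ and $\Phi\wedge\bar\psi=2\mu$ with $\xi$, and
using \eqref{identities}, we get
\[
\omega\wedge\Phi=0,\qquad \Phi\wedge\bar\Phi=2\omega^2\neq0 .
\]
By the second relation, $\theta^1,\theta^2,\bar\theta^1,\bar\theta^2$ form a
basis of the covectors annihilating $\xi$. As $\iota_\xi\omega=0$, we can expand
$\omega$ in their products. By the first relation it has no
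$\bar\theta^1\wedge\bar\theta^2$ term, and being real it has no
$\theta^1\wedge\theta^2$ term either. So
\[
\omega=\tfrac i2\textstyle\sum_{j,k=1}^2h_{jk}\,\theta^j\wedge\bar\theta^k
\]
with $h$ Hermitian. Then $2\omega^2=(\det h)\,\Phi\wedge\bar\Phi$, so $\det h=1$.

The matrix $h$ represents the Hermitian form $Z\mapsto2i\,\omega(Z,\bar Z)$ on
the rank two complex vector bundle $\{Z:\iota_Z\psi=0\}$ over $N$. This form is
everywhere nondegenerate, and positive definite at $t=0$. By continuity in $t$ it
is positive definite everywhere. Hence at each point a change of
$\theta^1,\theta^2$ by a matrix in $\mathrm{SL}(2,\C)$, which leaves $\Phi$
unchanged, makes $h$ the identity. This is the normal form \eqref{model}.

Adjoining the covector $\alpha+i\,dt$ to $\theta^1,\theta^2$, we see that
\[
\Omega=\omega+\alpha\wedge dt,\qquad
\Psi=(\alpha+i\,dt)\wedge\Phi=\psi+i\,dt\wedge\Phi
\]
is an $\SU(3)$-structure on $N$. Writing $d_N$ for the exterior derivative of
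$N$, we have by Step~2
\[
d_N\Omega=d\omega+dt\wedge(\partial_t\omega+d\alpha)=0,\qquad
d_N\Psi=d\psi+dt\wedge(\partial_t\psi-i\,d\Phi)=0 .
\]
So the structure is Calabi--Yau. Its metric is
$dt^2+\alpha^2+|\theta^1|^2+|\theta^2|^2$, so $\partial_t$ is a unit normal to
$M$. Finally, $-\iota_{\partial_t}\Omega=\alpha$ and
$-i\,\iota_{\partial_t}\Psi=\Phi$, so the structure induced at $t=0$ is
$(\alpha_0,\omega_0,\Phi_0)$. This proves the theorem. \qed

\section{Complements}\label{complements}

\paragraph{Holonomy and the Weingarten tensor.}
The embedding property is also phrased in \cite{CS} in terms of spinors. The
translation is standard and does not depend on how the embedding is constructed.
We recall it for completeness.

A $(1,0)$-form $\theta$ on $N$ satisfies $\theta\wedge\Psi=0$, hence
$d_N\theta\wedge\Psi=0$. So $d_N\theta$ has no $(0,2)$ part, and the Nijenhuis
tensor vanishes. Since $\Omega$ is closed, the metric is K\"ahler. As $\Psi$ has
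constant length, $\nabla\Psi=i\beta\otimes\Psi$ for a real $1$-form $\beta$, and
$0=d_N\Psi=i\beta\wedge\Psi$ forces $\beta=0$. Thus the $\SU(3)$-structure is
parallel: the holonomy lies in $\SU(3)$, and the spinor defining the structure is
parallel.

This spinor restricts to the unit spinor $\sigma$ defining the induced
$\SU(2)$-structure, which is the given one. The spinorial Gauss formula
\cite{BGM} gives $\nabla^M_X\sigma=\frac12W(X)\cdot\sigma$, where $W$ is the
Weingarten tensor. The map $Y\mapsto Y\cdot\sigma$ is injective on real vectors.
So $W$ equals the tensor $A$ in the generalized Killing equation
$\nabla^M_X\sigma=\frac12A(X)\cdot\sigma$, that is, the intrinsic torsion.

\paragraph{All odd dimensions.}
Let $\dim M=2n+1$ with $n\geq1$. Define $\SU(n)$-structures by \eqref{model} with
$n$ covectors $\theta^j$, and call them hypo if $d\omega=0=d(\alpha\wedge\Phi)$.
Section~\ref{proof} shows that every analytic hypo $\SU(n)$-structure is induced
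by a Calabi--Yau $\SU(n+1)$-structure on a neighbourhood of $M$ in $M\times\R$,
which recovers the generalization in \cite{CF}. Only degrees and constants change,
as follows.

Let $c\ne0$ be the constant with $\Phi_0\wedge\bar\Phi_0=c\,\omega_0^n$; it
satisfies $\bar c=(-1)^nc$. In Step~1 put
\[
\nu=\alpha_0\wedge\omega_0^n,\qquad \iota_v\nu=\omega^n,\qquad
(\iota_X\psi)\wedge\bar\psi=(-1)^nc\,a(X)\,\nu ,
\]
where $\psi$ is now an $(n+1)$-form. Contracting $\psi\wedge\bar\psi=0$ gives
$(\iota_X\psi)\wedge\bar\psi=(-1)^n(\iota_X\bar\psi)\wedge\psi$, so $a$ is again
real. Step~2 is unchanged. In Step~3 take
$P(X_1,\dots,X_n)=\psi(X_1,\dots,X_n,\cdot\,)\wedge\psi$. In Step~4 the two
contractions give $\omega\wedge\Phi=0$ and
$\Phi\wedge\bar\Phi=c\,\omega^n\ne0$. These again say that $\omega$ is given by a
Hermitian matrix of determinant $1$, and the proof ends as before.

\end{document}
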